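\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\operatorname{g}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fcl}{\mathcal{F}^{g}_{\operatorname{cluster}}}
\newcommand{\op}{\operatorname{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title{Finite-dimensional Jacobian algebras: Finiteness by counting arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haerizadeh and Yurikusa proved that the Jacobian algebra of a connected non-degenerate Jacobi-finite quiver with potential is $E$-finite exactly when the quiver is of Dynkin type, and that five other finiteness conditions are equivalent to these two. We give a short proof. One cokernel carries presentations with vanishing $E$-invariant across a mutation. A dimension count modulo the square of the radical then bounds the number of parallel arrows throughout the mutation class. The argument uses neither cluster categories, generic decompositions, marked surfaces nor the classification of quivers of finite mutation type. The same count shows that $E$-tameness and $\g$-tameness each force finite mutation type.
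\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jacobian algebras}
Derksen, Weyman and Zelevinsky \cite{DWZ08} lifted the mutation of quivers to quivers with potentials (QPs) and attached to each QP $(Q,W)$ its Jacobian algebra $\J(Q,W)$. One expects the mutation class of $Q$ to govern the complexity of this algebra. For the classical representation types, Geiss, Labardini-Fragoso and Schr\"oer \cite{GLFS16} confirmed this outside a few exceptional classes.

\subsection{Representation types}
Two-term complexes of projective modules provide other measures of complexity. An algebra is $\g$-finite if the fan of its two-term presilting complexes covers $\mathbb{R}^n$, and $E$-finite if this fan covers $\mathbb{Z}^n$ \cite{AsIy24}. Demonet \cite[Question 3.49]{De17} asked whether the two conditions agree. Haerizadeh and Yurikusa \cite{HY25} answered this for Jacobian algebras by proving Theorem \ref{thm:intro} below.

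The heart of their theorem is that $E$-finiteness forces Dynkin type, and their proof has two stages. They first derive the mutation invariance of $E$-finiteness and $E$-tameness from cluster categories, the equivalence of Keller and Yang \cite{KY11}, and generic decompositions \cite{DeFe15,Pla13}. They then go through the classification of quivers of finite mutation type \cite{FST12}, with one argument for affine quivers and another, based on laminations, for quivers from surfaces.

Later, Yurikusa \cite{Yu25} proved that the $\g$-fan of a cluster algebra of infinite type misses a lattice point. He combined scattering diagrams with the $2$-finiteness criterion of Fomin and Zelevinsky \cite{FZ03}. His result concerns only the cones reachable by mutation. The fan of a Jacobian algebra can have further cones, so it does not by itself decide $E$-finiteness.

\subsection{Our results}
Let $(Q,W)$ be a non-degenerate Jacobi-finite QP over an algebraically closed field. We reprove the following theorem \cite[Theorem 1.5]{HY25}.

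\begin{theorem}\label{thm:intro}
For connected $Q$, these seven conditions are equivalent:
\begin{enumerate}
\item $\J(Q,W)$ is $E$-finite;
\item $\J(Q,W)$ is $\g$-finite;
\item $\J(Q,W)$ is $\tau$-tilting finite;
\item $\J(Q,W)$ is representation-finite;
\item $Q$ is of Dynkin type;
\item the cluster algebra $\mathcal{A}(Q)$ is of finite type;
\item the $\g$-fan $\Fcl(Q)$ of $\mathcal{A}(Q)$ is complete.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(5)$ takes three steps.
\begin{itemize}
\item Rigid $\g$-vectors stay rigid under mutation (Lemma \ref{lem:functor} and Theorem \ref{thm:mutation}).
\item If there are two arrows $j\to i$, then $[P_i]-[P_j]$ is not rigid (Lemma \ref{lem:count}).
\item A connected quiver with no parallel arrows in its mutation class is of Dynkin type. This belongs to the same theorem of \cite{FZ03} that gives $(5)\Leftrightarrow(6)$.
\end{itemize}
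The first step also yields $(7)\Rightarrow(1)$, so that implication needs no cluster category either. The other implications are standard, and we quote them.

The same lemmas show that $E$-tameness and $\g$-tameness each imply finite mutation type. Together with \cite{GLFS16,PYK23}, this gives the tameness classification (Theorem \ref{thm:tame}). Our statement excludes the Markov quiver, as \cite{GLFS16} does, whereas \cite[Theorem 1.2]{HY25} does not. Appendix \ref{app} shows that the exclusion is necessary and proves what remains true for that quiver.

Several ideas come from earlier work. The plan of mutating until parallel arrows appear is from \cite{HY25}, and finishing with the $2$-finiteness criterion follows \cite{Yu25}. The behaviour of $E$-invariants under mutation is known in more precise forms; see \cite[Theorem 7.1]{DWZ10}, \cite[Section 7]{DeFe15} and \cite{Pla13,Fei23}. We use none of these results. Our contribution is a direct proof of the case that is needed, starting from the defining relations of the two Jacobian algebras. The functor in this proof is a variant of the reflection functors of \cite{DWZ08,BIRS11}, and it imitates the equivalence of \cite{KY11} in degree zero.

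\section*{Conventions and notations}
The field $K$ is algebraically closed, and modules are finite-dimensional right modules. Quivers are finite, with vertices $1,\dots,n$. The letter $Q$ denotes a quiver without loops or $2$-cycles. We put $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$ and $[a]_+=\max(a,0)$.

Paths are composed like maps, so $ba$ means $a$ followed by $b$. For a finite-dimensional algebra $\Lambda$ given by a quiver with relations, put $P_i=e_i\Lambda$. Then $\Hom(P_j,P_i)=e_i\Lambda e_j$, and an arrow $j\to i$ is a morphism $P_j\to P_i$. The basis $[P_1],\dots,[P_n]$ identifies $K_0(\proj\Lambda)$ with $\mathbb{Z}^n$. Other choices of sides and signs replace $Q$ by $Q^{\op}$, which does not affect Dynkin type or finite mutation type.

\section{Cluster theories}

\subsection{Cluster algebras}
A quiver is of \emph{Dynkin type} if it is mutation equivalent to a Dynkin quiver, and of \emph{finite mutation type} if its mutation class is finite. Let $\mathcal{A}(Q)$ be the cluster algebra with exchange matrix $(b_{ij})$ and principal coefficients \cite{FZ07}. The maximal cones of $\Fcl(Q)$ are spanned by the $\g$-vectors of its clusters.

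For a vertex $k$, define $\eta_k=\eta_k^Q\colon\mathbb{R}^n\to\mathbb{R}^n$ by
\[
\eta_k(g)_k=-g_k,\qquad
\eta_k(g)_j=g_j+[b_{jk}]_+[g_k]_+-[b_{kj}]_+[-g_k]_+\quad(j\ne k).
\]
This is a positively homogeneous homeomorphism with inverse $\eta_k^{\mu_k(Q)}$. It restricts to a bijection of $\mathbb{Z}^n$.

\begin{theorem}\label{thm:cluster}
Let $Q$ be connected.
\begin{itemize}
\item[(a)] \cite[Theorem 1.8]{FZ03} The algebra $\mathcal{A}(Q)$ is of finite type if and only if $Q$ is of Dynkin type, if and only if no quiver mutation equivalent to $Q$ has two parallel arrows.
\item[(b)] \cite[Theorem 10.6]{Re14} In that case $\Fcl(Q)$ is complete.
\item[(c)] \cite[Theorem 1.7]{DWZ10} The $k$-th coordinates of the $\g$-vectors of a cluster are all $\ge0$ or all $\le0$. Mutating the initial seed at $k$ transforms every $\g$-vector by $\eta_k$.
\end{itemize}
\end{theorem}

By (c), each maximal cone of $\Fcl(Q)$ is the image of $\mathbb{R}^n_{\ge0}$ under the composite of the maps $\eta_k$ along a sequence of mutations ending at $Q$.

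\subsection{Silting theory}
We view a morphism $f\colon X\to Y$ in $\proj\Lambda$ as a complex in degrees $-1,0$. Its \emph{$\g$-vector} is $[Y]-[X]$. For two such complexes put
\[
e(f,h)=\dim\Hom_{K^b(\proj\Lambda)}(f,h[1]).
\]
The complex $f$ is \emph{presilting} if $e(f,f)=0$, and its $\g$-vector is then called \emph{rigid}. The $\g$-vectors of the indecomposable summands of a presilting complex span a cone, and these cones form the \emph{$\g$-fan} of $\Lambda$. The algebra is \emph{$\g$-finite} if this fan covers $\mathbb{R}^n$, and \emph{$\g$-tame} if it covers a dense subset. It is \emph{$\tau$-tilting finite} if it has only finitely many indecomposable two-term presilting complexes up to isomorphism.

\begin{theorem}\label{thm:silting}
Let $\Lambda$ be a finite-dimensional algebra.
\begin{itemize}
\item[(a)] \cite[Theorems 2.10, 3.2 and 5.1]{AIR14} The $\g$-vectors of the distinct indecomposable summands of a two-term presilting complex are part of a basis of $\mathbb{Z}^n$.
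\item[(b)] \cite{DIJ19}, \cite[Proposition 4.8]{As21} If $\Lambda$ is $\tau$-tilting finite, then it is $\g$-finite.
\end{itemize}
\end{theorem}

By (a), the rigid vectors are exactly the lattice points in the $\g$-fan. In particular, $\Lambda$ is $\g$-tame if and only if the rays through rigid vectors are dense in $\mathbb{R}^n$.

\section{Quivers with potentials}

\subsection{Finite-dimensional Jacobian algebras}
The algebra $\J(Q,W)$ is the quotient of the complete path algebra of $Q$ by the closed ideal generated by the cyclic derivatives of $W$. From now on, $(Q,W)$ is \emph{Jacobi-finite} (this algebra is finite-dimensional) and \emph{non-degenerate} (no sequence of mutations creates a $2$-cycle).

Fix a vertex $k$. We write $a$ for arrows of $Q$ ending at $k$, $b$ for arrows starting at $k$, and $c$ for the other arrows. The premutation $(\tilde Q,\tilde W)$ has the arrows $c$, the reversed arrows $a^*$ and $b^*$, and a composite arrow $[ba]$ for each pair $a,b$. Its potential is
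\[
\tilde W=[W]+\sum_{a,b}[ba]a^*b^*.
\]
Here the cycles of $W$ are based away from $k$, and $[u]$ is obtained from $u$ by replacing each $ba$ with $[ba]$. The mutation $\mu_k(Q,W)$ is the reduced part of $(\tilde Q,\tilde W)$.

\begin{theorem}\label{thm:QP}
The following hold.
\begin{itemize}
\item[(a)] \cite[Sections 4--7]{DWZ08} The QP $\mu_k(Q,W)$ is non-degenerate and Jacobi-finite, and its quiver is $\mu_k(Q)$. Its Jacobian algebra is isomorphic to $\J(\tilde Q,\tilde W)$, compatibly with the idempotents $e_i$. Mutating twice at $k$ returns $(Q,W)$ up to right equivalence.
\item[(b)] \cite[Section 7]{BIRS11} Apart from the simple modules at $k$, the indecomposable modules over $\J(Q,W)$ and over $\J(\mu_k(Q,W))$ are in bijection, up to isomorphism.
\end{itemize}
\end{theorem}

\subsection{Mutations of Jacobian algebras}\label{sec:functor}
Put $\Lambda=\J(Q,W)$, $\Lambda'=\J(\tilde Q,\tilde W)$ and $P_i'=e_i\Lambda'$. Consider the $\Lambda'$-modules
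\[
A=\bigoplus_{a\colon j\to k}P'_j,\qquad B=\bigoplus_{b\colon k\to i}P'_i,
\]
and the morphisms given by the matrices
\begin{align*}
\alpha&=(a^*)\colon P_k'\to A, & \delta&=([ba])\colon A\to B,\\
\beta&=(b^*)\colon B\to P_k', & \gamma&=(\partial_{[ba]}[W])\colon B\to A.
\end{align*}
The derivatives of $\tilde W$ with respect to $b^*$, $a^*$, $[ba]$ and $c$ give, in this order,
\begin{equation}\label{eq:rel}
\delta\alpha=0,\qquad \beta\delta=0,\qquad \gamma=-\alpha\beta,\qquad \partial_c[W]=0.
\end{equation}
Let $\pi\colon A\to C$ be the cokernel of $\alpha$.

\begin{lemma}\label{lem:functor}
There is a $K$-linear functor $F\colon\proj\Lambda\to\md\Lambda'$ with $FP_k=C$ and $FP_i=P_i'$ for $i\neq k$, such that $\Hom(X,Y)\to\Hom(FX,FY)$ is surjective whenever $P_k$ is not a summand of $X$.
\end{lemma}

\begin{proof}
Since $\delta\alpha=0$, we can write $\delta=\rho\pi$ with $\rho\colon C\to B$. Let $F(c)=c$, let the $F(a)$ be the components of $\pi$, and let the $F(b)$ be the components of $\rho$. Then $F(ba)=[ba]$, so $F(u)=[u]$ for every path $u$ with both ends different from $k$. As $\Lambda'$ is finite-dimensional, $F$ kills all sufficiently long paths. Hence it extends to the complete path algebra.

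We check the relations of $\Lambda$ using \eqref{eq:rel}. First, $F(\partial_cW)=\partial_c[W]=0$. The $F(\partial_bW)$ are the components of $\pi\gamma=-\pi\alpha\beta=0$. The $F(\partial_aW)$ are the components of $\gamma\rho$, which vanishes because $\pi$ is surjective and $\gamma\rho\pi=-\alpha\beta\delta=0$. So $F$ is defined on $\proj\Lambda$.

For surjectivity we may take $X=P_j$ with $j\ne k$, and $Y=P_i$. If $i\ne k$, a path from $j$ to $i$ in $\tilde Q$ is a product of factors $c$, $[ba]$ and $a^*b^*=-\partial_{[ba]}[W]$. All of these lie in the image of $F$. If $i=k$, a morphism $P_j'\to C$ lifts along $\pi$. The components of the lift lie in the image of $F$ by the previous case, and so do the components $F(a)$ of $\pi$.
\end{proof}

\section{$E$-invariant}

\subsection{$E$-finiteness and $E$-tameness}
Let $f,h\colon X\to Y$ be morphisms in $\proj\Lambda$. Computing chain maps modulo homotopy shows that $e(f,h)=0$ if and only if
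\begin{equation}\label{eq:null}
\Hom(X,Y)=\End(Y)\,f+h\,\End(X).
\end{equation}
Since $X$ and $Y$ are projective, this holds if and only if every morphism $X\to\Coker h$ factors through $f$. We then call $(f,h)$ a \emph{null pair} of class $[Y]-[X]$. It is \emph{disjoint} if $X$ and $Y$ have no common non-zero summand. Thus the rigid vectors are the classes of null pairs with $f=h$.

\begin{definition}[{\cite[Definition 6.3]{AsIy24}}]
A vector $g\in\mathbb{Z}^n$ is \emph{tame} if it is the class of a disjoint null pair. The algebra is \emph{$E$-finite} if all $g\in\mathbb{Z}^n$ are rigid, and \emph{$E$-tame} if all are tame.
\end{definition}

The next lemma is a standard cancellation; compare \cite{IOTW09}.

\begin{lemma}\label{lem:cancel}
The class of any null pair is tame. A rigid vector is the class of a disjoint null pair with $f=h$.
\end{lemma}

\begin{proof}
Write $X=X_0\oplus R$ and $Y=Y_0\oplus R$, where $X_0$ and $Y_0$ have no common non-zero summand. Condition \eqref{eq:null} is Zariski open in $(f,h)$, and so is the invertibility of the components $R\to R$ of $f$ and $h$. Non-empty open subsets of a vector space meet, so we may assume both. The same applies within the subspace $f=h$. Row and column operations now give $f\cong f_0\oplus1_R$ and $h\cong h_0\oplus1_R$, with $f_0,h_0\colon X_0\to Y_0$. Hence $e(f_0,h_0)=e(f,h)=0$.
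\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $Q$ has $m$ arrows $j\to i$. Let $g$ be tame for $\Lambda=\J(Q,W)$, with $g_j=-p<0$ and $g_i=q>0$. Then
\[
mpq\le p^2+q^2,
\]
and the inequality is strict if $g$ is rigid.
\end{lemma}

\begin{proof}
Let $\mathfrak{r}$ be the radical of $\Lambda$. All cycles in $Q$ have length at least three, so the arrows form a basis of $\mathfrak{r}/\mathfrak{r}^2$. Take a disjoint null pair $f,h\colon X\to Y$ of class $g$. Every morphism $x\colon X\to Y$ has its entries in $\mathfrak{r}$. Let $\bar x$ be its block $P_j^p\to P_i^q$ modulo $\mathfrak{r}^2$. This is an $m$-tuple of $q\times p$ matrices over $K$, and every such tuple occurs.

For $s\in\End(Y)$ and $t\in\End(X)$, let $\bar s\in M_q(K)$ and $\bar t\in M_p(K)$ be the diagonal blocks at $P_i^q$ and $P_j^p$ modulo $\mathfrak{r}$. All off-diagonal blocks have entries in $\mathfrak{r}$, so $\overline{sf+ht}=\bar s\bar f+\bar h\bar t$. By \eqref{eq:null}, the linear map
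\[
M_q(K)\oplus M_p(K)\longrightarrow M_{q\times p}(K)^m,\qquad(\bar s,\bar t)\longmapsto\bar s\bar f+\bar h\bar t
\]
is surjective. If $g$ is rigid, we may take $f=h$, and then $(1,-1)$ lies in the kernel.
\end{proof}

\subsection{Under mutations of Jacobian algebras}

\begin{theorem}\label{thm:mutation}
A vector $g\in\mathbb{Z}^n$ is rigid (resp., tame) for $\J(Q,W)$ if and only if $\eta_k(g)$ is rigid (resp., tame) for $\J(\mu_k(Q,W))$. Hence mutation preserves $E$-finiteness, $E$-tameness and $\g$-tameness.
\end{theorem}

\begin{proof}
Mutation is an involution, so it suffices to prove the ``only if'' part. The duality $(-)^\vee=\Hom_\Lambda(-,\Lambda)$ turns a null pair $(f,h)$ of class $g$ into a null pair $(h^\vee,f^\vee)$ of class $-g$ for the opposite QP. Premutation commutes with taking opposites, and $\eta_k^{Q^{\op}}(-g)=-\eta_k^Q(g)$. We may therefore assume that $r=g_k\ge0$.

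We use the notation of Section \ref{sec:functor}. Take a disjoint null pair $f,h\colon X\to Y$ of class $g$, with $f=h$ in the rigid case. Then $Y=Y_0\oplus P_k^r$, and $P_k$ is a summand of neither $X$ nor $Y_0$. So $FX$ is projective, and $FY=FY_0\oplus C^r$ has the projective presentation
\[
Z\xrightarrow{\ \iota\ }Y'\xrightarrow{\ \sigma\ }FY\longrightarrow0,
\qquad Z=(P_k')^r,\quad Y'=FY_0\oplus A^r,\quad \iota=\begin{pmatrix}0\\ \alpha^{\oplus r}\end{pmatrix}.
\]
Lift $Ff$ and $Fh$ along $\sigma$ to $\tilde f,\tilde h\colon FX\to Y'$, using the same lift if $f=h$. Put
\[
f'=(\tilde f\ \ \iota),\qquad h'=(\tilde h\ \ \iota)\colon\ FX\oplus Z\longrightarrow Y'.
\]
Both complexes have $\g$-vector $\eta_k(g)$. By Lemma \ref{lem:cancel}, it remains to show that every morphism $(x\ \ z)\colon FX\oplus Z\to N$ factors through $f'$, where $N=\Coker h'=\Coker Fh$.

Lift $z$ to a morphism $Z\to Y'$. The module $P_k'$ is not a summand of $Y'$, and every non-trivial path of $\tilde Q$ starting at $k$ begins with some $a^*$. So the lift factors through $\iota$. After subtracting a morphism that factors through $f'$, we may assume that $z=0$.

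Next lift $x$ along the projection $\nu\colon FY\to N$. By Lemma \ref{lem:functor} and \eqref{eq:null}, the lift has the form $F(sf+ht)$. Since $\nu F(h)=0$ and $\sigma\iota=0$, we obtain
\[
(x\ \ 0)=\bigl(\nu F(s)F(f)\ \ 0\bigr)=\nu F(s)\,\sigma f',
\]
as required. The last assertion follows because $\eta_k$ is a bijection of $\mathbb{Z}^n$ and a positively homogeneous homeomorphism of $\mathbb{R}^n$.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:arrows}
Suppose that a quiver mutation equivalent to $Q$ has $m$ arrows $j\to i$. If $\J(Q,W)$ is $E$-finite, then $m\le1$. If it is $E$-tame or $\g$-tame, then $m\le2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mutation}, we may assume that the quiver is $Q$ itself. Apply Lemma \ref{lem:count} to $g=[P_i]-[P_j]$. It gives $m<2$ in the $E$-finite case and $m\le2$ in the $E$-tame case. In the $\g$-tame case, the non-empty open cone given by $g_j<0<g_i$ and $g_i^2+g_j^2<3|g_ig_j|$ contains a rigid vector, and the lemma gives $m<3$.
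\end{proof}

\subsection{Finiteness classification}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
We establish the implications in the following diagram.
\[
\begin{tikzcd}[column sep=large]
(3)\arrow[d,Rightarrow] & (4)\arrow[l,Rightarrow] & (5)\arrow[l,Rightarrow]\arrow[r,Leftrightarrow]\arrow[dr,Rightarrow] & (6)\\
(2)\arrow[rr,Rightarrow] && (1)\arrow[u,Rightarrow] & (7)\arrow[l,Rightarrow]
\end{tikzcd}
\]

$(1)\Rightarrow(5)$. By Theorem \ref{thm:arrows}, no quiver in the mutation class of $Q$ has parallel arrows. Now apply Theorem \ref{thm:cluster}(a).

$(5)\Leftrightarrow(6)$ and $(5)\Rightarrow(7)$ are parts (a) and (b) of Theorem \ref{thm:cluster}.

$(5)\Rightarrow(4)$. Mutate $(Q,W)$ to a Dynkin quiver, whose only potential is zero. Its path algebra is representation-finite \cite{G72}, and Theorem \ref{thm:QP}(b) carries this back to $\J(Q,W)$.

$(4)\Rightarrow(3)$. An indecomposable two-term complex in $K^b(\proj\Lambda)$ is isomorphic to some $P_i[1]$ or to the minimal presentation of an indecomposable module.

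$(3)\Rightarrow(2)$ and $(2)\Rightarrow(1)$ follow from parts (b) and (a) of Theorem \ref{thm:silting}.

$(7)\Rightarrow(1)$. Let $g\in\mathbb{Z}^n$. It lies in a cone of $\Fcl(Q)$, so by Theorem \ref{thm:cluster}(c) the maps $\eta_k$ along some sequence of mutations take it into $\mathbb{Z}^n_{\ge0}$. A vector in $\mathbb{Z}^n_{\ge0}$ is the $\g$-vector of a complex $0\to Y$, and is therefore rigid. By Theorem \ref{thm:mutation}, $g$ is rigid too.
\end{proof}

\subsection{Tameness classification}
Let $K_m$ be the quiver with two vertices and $m$ parallel arrows. Let $T_1$, $T_2$, $X_6$ and $X_7$ be the exceptional quivers of \cite{GLFS16}.

\begin{theorem}\label{thm:tame}
For connected $Q$, consider these conditions:
\begin{enumerate}
\item $\J(Q,W)$ is $E$-tame;
\item $\J(Q,W)$ is $\g$-tame;
\item $\J(Q,W)$ is representation-tame;
\item $Q$ is of finite mutation type.
\end{enumerate}
Condition $(3)$ implies $(1)$ and $(2)$, and each of $(1)$ and $(2)$ implies $(4)$. For $Q=K_m$ with $m\ge3$, none of $(1)$--$(3)$ holds. If $K=\mathbb{C}$ and $Q$ is not mutation equivalent to $T_1$, $T_2$, $X_6$, $X_7$ or $K_m$ with $m\ge3$, then all four conditions are equivalent.
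\end{theorem}

\begin{proof}
Representation-tame algebras are $E$-tame and $\g$-tame by \cite{PYK23}. Under $(1)$ or $(2)$, Theorem \ref{thm:arrows} allows at most two parallel arrows in the mutation class of $Q$. This rules out $K_m$ for $m\geq3$. It also gives $(4)$, since only finitely many quivers on $n$ vertices satisfy the bound. Under the last hypothesis, $(4)\Rightarrow(3)$ is \cite[Theorem 1.2]{GLFS16}.
\end{proof}

The hypothesis $K=\mathbb{C}$ enters only through $(4)\Rightarrow(3)$. This implication is also taken from \cite{GLFS16} in \cite{HY25}, and we have kept the ground field of its source.

\appendix
\section{The Markov quiver}\label{app}
Nothing in this appendix is used above. The Markov quiver $T_1$ has vertex set $\mathbb{Z}/3$ and arrows $x_i,y_i\colon i\to i+1$. Each mutation reverses all its arrows, so $T_1$ satisfies condition (4) of Theorem \ref{thm:tame}. We show that (3) can fail, while (1) and (2) always hold. We write $\mathfrak{m}$ for the arrow ideal. The example is modelled on the type $D$ potentials of the two-loop quiver \cite{BW21}.

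\begin{proposition}
Over $\mathbb{C}$, some non-degenerate Jacobi-finite potential on $T_1$ has a wild Jacobian algebra.
\end{proposition}

\begin{proof}
For $N\ge1$, put
\[
W_0=x_2y_1y_0+y_2x_1y_0+y_2y_1x_0,\qquad W_N=W_0-\tfrac{1}{2N}(x_2x_1x_0)^{2N}.
\]
With $x=\sum x_i$ and $y=\sum y_i$, the relations of $\J(T_1,W_N)$ are $xy=-yx$ and $y^2=x^{6N-1}$. They give $y^3=-y^3$, hence $y^3=0$ and $x^{12N-2}=0$. So $W_N$ is Jacobi-finite.

The algebra $\J(T_1,W_0)$ is wild \cite[Section 9]{GLFS16}. Tameness is tested one dimension at a time, so its quotient by some $\mathfrak{m}^d$ is wild. This is also a quotient of $\J(T_1,W_N)$ when $6N-1\ge d$.

For non-degeneracy, it suffices to show that mutation preserves, up to isomorphism, the class of QPs $(T_1,W)$ with cubic part $W_0$. By symmetry we mutate at $1$. Put $p=[y_1y_0]$, $q=[x_1y_0]+[y_1x_0]$, $u=[x_1x_0]$ and $v=[x_1y_0]$. The other cycles of $W$ have length at least six, so modulo $\mathfrak{m}^4$ we have
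\[
\tilde W\equiv(x_2+y_0^*y_1^*)p+(y_2+x_0^*y_1^*)q+ux_0^*x_1^*+vy_0^*x_1^*-vx_0^*y_1^*.
\]
Take the two expressions in parentheses as new arrows. The remaining substitutions in the reduction procedure of \cite[Section 4]{DWZ08} do not change terms of degree at most three. Hence the reduced part lives on a copy of $T_1$, and its cubic part consists of the last three terms. This is $W_0$, with $(u,v)$, $(y_0^*,x_0^*)$ and $(-y_1^*,x_1^*)$ as the three pairs $(x_i,y_i)$.
\end{proof}

\begin{proposition}
For every non-degenerate Jacobi-finite potential $W$ on $T_1$, the algebra $\Lambda=\J(T_1,W)$ is $E$-tame and $\g$-tame.
\end{proposition}

\begin{proof}
For $\g$-tameness see \cite[Theorem 5.13]{PYK23}. Let $g\in\mathbb{Z}^3$. By Theorem \ref{thm:mutation}, we may assume that no sequence of mutations lowers $\sum|g_i|$. If no two coordinates have opposite signs, then $g$ is rigid. Otherwise, after mutating at a zero coordinate if necessary and relabelling, we have $g_0=-p<0<q=g_1$. The map $\eta_1$ lowers the sum if $q<p$, and $\eta_0$ lowers it if $p<q$. So $g=(-p,p,l)$, and by duality we may assume that $l\ge0$.

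Let $V_i$ be the span of $x_i$ and $y_i$. The cubic part of $W$ is a tensor in $V_2\otimes V_1\otimes V_0$. Its three flattenings have rank two, because no single mutation leaves a $2$-cycle. So the quadratic parts of $\partial_{x_2}W$ and $\partial_{y_2}W$ span a plane $R\subset V_1\otimes V_0$ of neither of the forms $v\otimes V_0$ and $V_1\otimes v$. Such a plane contains at most two lines of decomposable tensors. Hence $V_0$ has a basis $f,h$ with $R\oplus(V_1\otimes f)=V_1\otimes V_0$.

It follows that $\mathfrak{r}^2e_0\subseteq\Lambda f+\mathfrak{r}^3e_0$, and so $\mathfrak{r}^2e_0\subseteq\Lambda f$ by Nakayama's lemma. Thus
\[
\Hom(P_0,P_1)=\End(P_1)f+Kh,\qquad \Hom(P_0,P_2)=\Hom(P_1,P_2)f.
\]
Therefore $f^{\oplus p}$ and $h^{\oplus p}$, viewed as morphisms $P_0^p\to P_1^p\oplus P_2^l$, satisfy \eqref{eq:null}, and $g$ is tame.
\end{proof}

\begin{thebibliography}{GLFS16}

\bibitem[AIR14]{AIR14} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

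\bibitem[As21]{As21} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.

\bibitem[AI24]{AsIy24} S. Asai and O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024).

\bibitem[BW21]{BW21} G. Brown and M. Wemyss, \emph{Local normal forms of noncommutative functions}, arXiv:2111.05900.

\bibitem[BIRS11]{BIRS11} A. B. Buan, O. Iyama, I. Reiten and D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011), 835--887.

\bibitem[De17]{De17} L. Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.

\bibitem[DIJ19]{DIJ19} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DF15]{DeFe15} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

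\bibitem[DWZ08]{DWZ08} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem[DWZ10]{DWZ10} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[Fei23]{Fei23} J. Fei, \emph{On the general ranks of QP representations}, arXiv:2303.10591.

\bibitem[FST12]{FST12} A. Felikson, M. Shapiro and P. Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012), 1135--1180.

\bibitem[FZ03]{FZ03} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

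\bibitem[Ga72]{G72} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972), 71--103.

\bibitem[GLFS16]{GLFS16} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

\bibitem[HY25]{HY25} M. Haerizadeh and T. Yurikusa, \emph{Finite-dimensional Jacobian algebras: Finiteness and tameness}, arXiv:2507.04570.

\bibitem[IOTW09]{IOTW09} K. Igusa, K. Orr, G. Todorov and J. Weyman, \emph{Cluster complexes via semi-invariants}, Compos. Math. 145 (2009), 1001--1034.

\bibitem[KY11]{KY11} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011), 2118--2168.

\bibitem[Pla13]{Pla13} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), 2368--2420.

\bibitem[PYK23]{PYK23} P.-G. Plamondon and T. Yurikusa, with an appendix by B. Keller, \emph{Tame algebras have dense $g$-vector fans}, Int. Math. Res. Not. (2023), 2701--2747.

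\bibitem[Re14]{Re14} N. Reading, \emph{Universal geometric cluster algebras}, Math. Z. 277 (2014), 499--547.

\bibitem[Yu25]{Yu25} T. Yurikusa, \emph{Finite type and completeness of $g$-fans}, arXiv:2512.21603.

\end{thebibliography}
\end{document}
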